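# A short proof of strict spectral supersaturation for cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Lu determined the $n$-vertex graphs of largest spectral radius with fewer than $q\,c_r(n)$ copies of $K_{r+1}$, for fixed $r\ge3$, large $n$ and all $1\le q<n/r$. We give a much shorter proof of the full theorem, including its exceptional graphs and the location of its transition. The only external input is the standard spectral stability theorem, which the original proof also uses.

## 1. Introduction

Fix $r\ge3$ and put $\alpha=1-1/r$. A *clique* always means a copy of $K_{r+1}$. Let $N(G)$ be the number of cliques of $G$, and let $\lambda(G)$ be its adjacency spectral radius. Write
$$n-1=ra+j,\qquad 0\le j<r .$$
The $r$-partite Turán graph $T_n$ has $j+1$ parts of size $a+1$, and $T_{n-1}$ has $j$ such parts. All their other parts have size $a$. The least number of cliques created by adding an edge to $T_n$ is
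$$c=c_r(n)=(a+1)^j a^{r-1-j}.$$
Let $q$ be an integer with $1\le q<n/r$, that is, $1\le q\le a$. An $n$-vertex graph is *admissible* if $N(G)<qc$. It is *extremal* if it has the largest spectral radius among admissible graphs.

For $T\in\{T_n,T_{n-1}\}$ we define two complete $r$-partite graphs, whenever $T$ has the required parts. The graph $T^+$ is obtained by replacing two part sizes $a+1,a+1$ by $a+2,a$. The graph $T^-$ is obtained by replacing $a,a$ by $a+1,a-1$. The candidates are as follows.

- $\mathsf E$ is obtained by adding a $q$-edge star in an $(a+1)$-part of $T_n^+$ if $j\ge2$, and of $T_n^-$ if $j\le1$. It exists unless $(r,j)=(3,1)$.
- For $j=1$, $\mathsf U$ is $T_n^+=K(a+2,a,\dots,a)$ with a $q$-edge star in its largest part.
- For $(r,j)=(3,1)$, $\mathsf V$ is $K(a,a+1,a+1)$ with a $(q-1)$-edge star in its smallest part.
- For $(r,j,q)=(3,1,3)$, $\mathsf M$ is $K(a+2,a,a)$ with a two-edge path in its largest part and one edge in another part.

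Their clique counts are, in order, $qc(1-b^{-2})$ with $b\in\{a,a+1\}$, $qa^{r-1}$, $(q-1)(a+1)^2$ and $3a^2+2a+2$. So all four are admissible for large $n$.

**Theorem 1** (Wu and Lu [1, Theorem 1.1]). *Fix $r\ge3$. For all sufficiently large $n$ and all $1\le q<n/r$, the following hold up to isomorphism.*

*(a) If $(r,j)\ne(3,1)$, the unique extremal graph is $\mathsf E$, except that it is $\mathsf U$ when $j=q=1$.*

*(b) If $(r,j)=(3,1)$, the unique extremal graph is $\mathsf U$ for $q\le2$ and $\mathsf M$ for $q=3$. For $q\ge4$, every extremal graph is $\mathsf U$ or $\mathsf V$.*

*(c) If $(r,j)=(3,1)$, extend $\lambda(\mathsf U)$ and $\lambda(\mathsf V)$ to real $q\in[1,a]$ by their eigenvalue equations (Section 6). These functions are equal at exactly one point,*
$$q_*=\frac{\sqrt{41}-5}{4}\,a+\frac{887-19\sqrt{41}}{128\sqrt{41}}+O(a^{-1}). \tag{1}$$
*Below $q_*$ we have $\lambda(\mathsf U)>\lambda(\mathsf V)$, and above it $\lambda(\mathsf U)<\lambda(\mathsf V)$.*

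Wu and Lu write $n=rm+s$ with $0\le s<r$. Thus $(a,j)=(m,s-1)$ if $s\ge1$, and $(a,j)=(m-1,r-1)$ if $s=0$. Their graph $E_{n,r,q}$ is the graph named in (a).

**Previous work.** The edge version of the problem was solved by Lovász and Simonovits [2]. Spectral versions were proved by Li, Feng and Peng [3] for triangles, and by Fang, Li, Lin and Ma [4] for color-critical graphs in the ranges $q\le\delta\sqrt n$ and $q\le\delta n$. The sharp constant for cliques in the square-root range was found by Wu and Lu [1] and by Chen and Li [5].

To our knowledge, [1] contains the only previous proof of Theorem 1. It uses about twenty auxiliary statements. These include Perron-vector estimates for weighted graphs, expansions of walk series, and a diagonal limit over infinitely many vertices. It analyzes $q/a\to0$, $q/a\to\gamma\in(0,1)$ and $q/a\to1$ separately.

**What is new.** Our contribution is the proof, which needs none of those three tools. It has three ideas.

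1. We fix the extremal eigenvalue $x$ and maximize $\mathbf 1^{\mathsf T}(xI+J-A)^{-1}\mathbf 1$ in place of $\lambda$. Because $r\ge3$, this inverse equals $I/x+O(n^{-2})$ entrywise for *every* graph. Hence one perturbation formula, (2), serves at all scales, from $o(n^2)$ edits down to a single edge.
2. One application of (2) and one clique count lead from stability to a single star, up to $o(n)$ edits (Lemma 4).
3. One pair of linear inequalities, (16), covers all $0<\gamma\le1$ and leaves three integer cases. The endpoint $\gamma=1$ needs no separate treatment.

**Credit.** Up to a sign and a shift of the variable, the function in item 1 is the coronal of the complement, a form of the classical walk generating function [6, 7]. For complete multipartite graphs with added edges, setting it equal to $1$ gives Zhang's equation [8], which is used in [1]. Maximizing a walk function at a fixed spectral parameter also appears in [9]. Counting cliques along a maximum cut is standard [10, 11]. From [1] we keep the count of disjoint edge pairs and the idea of deleting the center of the star, which is used there near $q=n/r$. Everything we need is proved below, apart from the following result.

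**Stability theorem** [4, Theorem 2.8]. *For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, every $n$-vertex graph with $N(G)\le\delta n^{r+1}$ and $\lambda(G)\ge(\alpha-\delta)n$ can be obtained from $T_n$ by adding and deleting at most $\varepsilon n^2$ edges.*

This is an immediate consequence of Nikiforov's spectral stability theorem [12] and the graph removal lemma.

## 2. A score that replaces the spectral radius

Suppose that (a) or (b) fails for infinitely many $n$. Take a sequence of triples $(n,q,G)$ with $n\to\infty$, where $G$ is extremal but is not a graph allowed by the theorem. Passing to a subsequence, assume that $j$ is constant and $q/a\to\gamma\in[0,1]$. In Sections 2–5, asymptotic notation refers to this sequence and is uniform over vertices.

Put $x=\lambda(G)$. We have $x\ge\lambda(T_n)\ge\alpha n-1$ and $N(G)\le n^r$, so $G$ differs from $T_n$ in $o(n^2)$ pairs. Changing $f$ pairs changes the spectral radius by at most $\sqrt{2f}$. Therefore
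$$x=(\alpha+o(1))n\ge0.6n,\qquad \nu:=x+a+1=(1+o(1))n .$$
Let $J$ be the all-ones matrix. For a graph $H$ on at most $n$ vertices, define
$$R_H=(xI+J-A_H)^{-1},\qquad F(H)=\mathbf 1^{\mathsf T}R_H\mathbf 1,\qquad \Phi(H)=\tfrac12\nu^2F(H).$$
We call $\Phi$ the *score*. It is scaled so that a typical edge is worth about $1$.

**Lemma 2.** *(i) The matrix $R_H$ exists, and every entry of $R_H-I/x$ is $O(n^{-2})$, uniformly in $H$.*

*(ii) Every admissible $H$ satisfies $\Phi(H)\le\Phi(G)$. The score of a join is the sum of the scores of its factors.*

*(iii) Let $H,H'$ have the same vertex set and differ in $f$ pairs. Put $S=A_{H'}-A_H$ and $y=\nu R_H\mathbf 1$. Then the entries of $y$ are $O(1)$, and*
$$\Phi(H')-\Phi(H)=\frac12y^{\mathsf T}Sy+\frac{\|Sy\|^2}{2x}+O(f^2/n^2). \tag{2}$$

*Proof.* (i) Let $B=J-A_H$. The matrix $2B-J$ has entries $\pm1$, so its norm is at most $n$. Since $J$ is positive semidefinite, all eigenvalues of $B$ are at least $-n/2$. Hence $xI+B$ is positive definite and $\|R_H\|\le10/n$. Now
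$$R_H=x^{-1}I-x^{-2}B+x^{-2}BR_HB .$$
The columns of $B$ have norm at most $\sqrt n$, so the entries of $BR_HB$ have absolute value at most $10$.

(ii) The matrix $xI-A_H=R_H^{-1}-\mathbf 1\mathbf 1^{\mathsf T}$ is congruent to $I-\xi\xi^{\mathsf T}$, where $\xi=R_H^{1/2}\mathbf 1$. The least eigenvalues of these two matrices, $x-\lambda(H)$ and $1-F(H)$, therefore have the same sign. So $F(H)\le1=F(G)$ for admissible $H$. For a join, $B$ is block diagonal.

(iii) Use the identity $R_{H'}=R_H+R_HSR_H+R_HSR_{H'}SR_H$. By (i), the entries of $y$ are $O(1)$, and hence $\|Sy\|_1=O(f)$. Applying (i) to $(Sy)^{\mathsf T}R_{H'}(Sy)$ gives (2). ∎

Let $K$ be complete $r$-partite on $n$ or $n-1$ vertices, with part sizes $n_i$. Let $T$ be the Turán graph of the same order. The *deficit* of $K$ is
$$D=e(T)-e(K)=\sum_i\binom{n_i-a}{2},$$
where $\binom d2=d(d-1)/2\ge0$ for every integer $d$. Thus $|n_i-a|\le1+\sqrt{2D}$. Also $D=0$ means $K=T$, and $D=1$ means $K=T^\pm$.

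**Lemma 3.** *Suppose that $n_i=a+o(n)$ for all $i$. Then $R_K\mathbf 1$ equals $1/(x+n_i)$ on part $i$, and*
$$\Phi(T)-\Phi(K)=(\alpha+o(1))D,\qquad \Phi(T^+)-\Phi(T^-)=\frac{3\alpha+o(1)}n, \tag{3}$$
*the latter when both graphs exist. Moreover,*
$$\prod_i n_i=\bigl(1+O(D/n^2)\bigr)\cdot\begin{cases}(a+1)c,&T=T_n,\\ ac,&T=T_{n-1}.\end{cases} \tag{4}$$

*Proof.* The matrix $R_K$ is block diagonal with blocks $x^{-1}\bigl(I-J/(x+n_i)\bigr)$. This gives the first claim and $F(K)=\sum_i\varphi(n_i)$, where $\varphi(b)=b/(x+b)$. Let $\psi$ be the affine function that agrees with $\varphi$ at $a$ and $a+1$. Then $\sum_i\psi(n_i)=F(T)$ and
$$\psi(b)-\varphi(b)=\frac{2x}{(x+a)\nu}\cdot\frac{\binom{b-a}2}{x+b}.$$
Consequently
$$\Phi(T)-\Phi(K)=\frac{x\nu}{x+a}\sum_i\frac{\binom{n_i-a}2}{x+n_i}.$$
The sum is $1/(x+a+2)$ for $T^+$ and $1/(x+a-1)$ for $T^-$. This proves (3). The same interpolation for $\log b$ has error $O\bigl(\binom{b-a}2/n^2\bigr)$, which proves (4). ∎

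## 3. From stability to one star

Fix a maximum $r$-cut $V_1,\dots,V_r$ of $G$, and put $n_i=|V_i|$. Let $K$ be the complete $r$-partite graph on these parts, and let $D$ be its deficit. An edge of $G$ inside a part is *internal*. An edge of $K$ that is not in $G$ is *missing*. Both kinds are called *edits*.

Let there be $p$ internal and $z$ missing edges, and put $f=p+z$. By stability and the maximality of the cut, $p=o(n^2)$. Also $D+z=p+e(T_n)-e(G)=o(n^2)$. In particular $n_i=a+o(n)$.

**Lemma 4.** *We have $f=O(q)$. If $\gamma>0$, then some vertex $v$ lies in $q+o(n)$ internal edges, and there are only $o(n)$ other edits.*

*Proof.* Let a vertex $u$ lie in $p_u$ internal and $z_u$ missing edges. Put $f_u=p_u+z_u$, $s_u=p_u-z_u$ and $s_u^\pm=\max\{\pm s_u,0\}$.

*The score.* Apply (2) to $K$ and $G$. Here $y_u=1+o(1)$, so $(Sy)_u=s_u+o(f_u)$. Since $\sum_u f_u^2\le2nf$ and $f=o(n^2)$,
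$$\Phi(G)-\Phi(K)=p-z+\frac1{2x}\sum_us_u^2+o(f). \tag{5}$$

Choose $\varepsilon=\varepsilon(n)>0$ tending to $0$ so slowly that $f=o(\varepsilon^2n^2)$. Let $X=\{u:f_u\ge\varepsilon n\}$. Then $|X|\le2f/(\varepsilon n)$, so $|X|=o(\varepsilon n)$ and $|X|^2=o(f)$. Let $p'$ and $z'$ count the internal and missing edges that avoid $X$. Then
$$p-z=p'-z'+\sum_{u\in X}s_u+o(f),\qquad \sum_{u\notin X}s_u^2\le2\varepsilon nf .$$
If $s_u<0$, then $s_u+s_u^2/(2x)\le s_u/6$, because $x\ge0.6n$. Put $Z=z'+\sum_{u\in X}s_u^-$. Since $\Phi(K)\le\Phi(T_n)\le\Phi(G)$, (5) gives
$$0\le\Phi(G)-\Phi(T_n)\le p'+\sum_{u\in X}\Bigl(s_u^++\frac{(s_u^+)^2}{2x}\Bigr)-\frac Z6+o(f). \tag{6}$$

*Two inequalities at a vertex.* Let $u\in X$, say $u\in V_1$, and let $u$ have $d_i$ neighbors in $V_i$. The cut is maximum, so $d_i\ge d_1=p_u$. Put $\pi_u=p_u\prod_{i\ge2}(d_i/n_i)$. We claim that
$$\pi_u\ge s_u+z_u^2/n-o(f_u),\qquad f_u\le3^r(\pi_u+s_u^-). \tag{7}$$
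For the first inequality, note that
$$\pi_u\ge p_u\Bigl(1-\sum_{i\ge2}\frac{n_i-d_i}{n_i}\Bigr)=s_u+z_u\,\frac{a-p_u}a+o(f_u),$$
and that $z_u\le(r-1)(a-p_u)+o(n)$. For the second, if $z_u\ge2p_u$ then $f_u\le3s_u^-$. Otherwise $n_i\le d_i+z_u\le3d_i$ for $i\ge2$, and so $f_u\le3p_u\le3^r\pi_u$.

*The clique count.* For $u\in X$ there are $(1+o(1))\pi_uc$ ways to choose a neighbor of $u$ in every part. At most $|X|n^{r-1}+fn^{r-2}=o(f_uc)$ of these choices meet $X$ or contain a missing edge. Each remaining choice gives a clique whose only vertex in $X$ is $u$.

An internal edge avoiding $X$ has $o(n)$ missing edges at its ends. It therefore lies in $(1-o(1))c$ cliques that avoid $X$ and have one vertex in each other part. All the cliques counted are distinct, so
$$p'+\sum_{u\in X}\pi_u\le q+o(f). \tag{8}$$

*Conclusion.* By (7) and (8), $p'+\sum_Xs_u^+\le q+o(f)$. Since $s_u^+\le2x$, (6) gives $Z\le12q+o(f)$. Hence
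$$f\le p'+z'+\sum_Xf_u\le3^r(q+Z)+o(f)=O(q)+o(f),$$
and $f=O(q)$.

Now let $\gamma>0$. Adding a $(q-1)$-edge star to a largest part of $T_n$ gives an admissible graph, to which the calculation (5) also applies. Comparing it with $G$ by (6), we obtain
$$q+\frac{q^2}{2x}\le q+\frac q{2x}\max_{u\in X}s_u^+-\frac Z6+o(n),$$
where an empty maximum is $0$. The maximum is at most $q+o(n)$. So $Z=o(n)$, and some $v\in X$ has $s_v=q+o(n)$. By (7) and (8),
$$z_v^2/n+p'+\sum_{u\in X\setminus\{v\}}\pi_u=o(n).$$
Thus $z_v=o(n)$ and $p_v=q+o(n)$. The second inequality in (7) shows that only $o(n)$ edits avoid $v$. ∎

## 4. The case $\gamma=0$

First consider any graph $H$ obtained by adding $q$ internal edges to a *base* $K_H\in\{T_n,T_n^+,T_n^-\}$. Give an added edge the weight $b-a-1$ if its part has size $b$, and let $\tau$ be the total weight. Let $\mu$ be the number of pairs of disjoint added edges. The squares of the internal degrees then sum to $q^2+q-2\mu$.

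Apply (2) to $K_H$ and $H$. On a part of size $b$ we have $y_u=1-(b-a-1)/\nu+O(n^{-2})$. Since $q=o(n)$,
$$\Phi(H)=\Phi(K_H)+q+\frac{q^2+q}{2x}-\frac{2\tau}\nu-\frac\mu x+o(q/n). \tag{9}$$
Counting only the cliques with exactly one internal edge, (4) gives
$$N(H)/c\ge q-\frac{\tau}{a+1}+o(1/n). \tag{10}$$

**Step 1: $G$ has this form, with base $T_n^\pm$.** Put $\sigma=1+D+z$. By Lemma 4, $f=o(n)$. Every internal edge of $G$ lies in $(1+O(\sigma/n))c$ cliques with one vertex in each other part. Hence $p\le q+o(\sigma)$.

Apply (2) to $K$ and $G$, using $y_u=1+O(\sigma/n)$ and $\sum_uf_u^2\le f^2+f$. Together with (3), this gives
$$\Phi(G)-\Phi(T_n)\le-\alpha D+p-z+\frac{p^2}{2x}+o(\sigma).$$
At least one of $\mathsf E,\mathsf U$ exists, and by (9) its score is $\Phi(T_n)-\alpha+q+q^2/(2x)+o(1)$. Therefore
$$\alpha D+z+(1+o(1))(q-p)\le\alpha+o(\sigma). \tag{11}$$
Since $q-p\ge-o(\sigma)$, it follows that $\sigma=O(1)$, and then $p\le q$ by integrality. As $\alpha<1$, (11) forces $z=0$, $p=q$ and $D\le1$. If $D=0$, then $N(G)\ge qc$. So $D=1$.

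**Step 2: the position of the edges.** By (10), an admissible $H$ has $\tau\ge0$. Define its *penalty* by $\Pi(H)=2\tau+\mu/\alpha$. Then (9) reads
$$n\Phi(H)=n\Phi(K_H)+C_{n,q}-(1+o(1))\Pi(H)+o(q), \tag{12}$$
where $C_{n,q}$ does not depend on $H$. We have $\Pi(\mathsf E)=0$, $\Pi(\mathsf U)=2q$ and $\Pi(\mathsf M)=5$. From now on $\tau$ and $\mu$ refer to $G$.

At most four edges can meet both of two disjoint edges. So $\mu>0$ implies $\mu\ge\max\{1,q-5\}\ge q/6$. Thus $\mu=o(q)$ implies $\mu=0$, in which case the internal edges form a star or a triangle.

*Case A: $j\ne1$ or $K=T_n^-$.* Then $\mathsf E$ exists. Its base has score at least $\Phi(K)$, by (3) and because $T_n^+$ does not exist when $j=0$. So (12) gives $\Pi(G)=o(q)$. Hence $\mu=0$, and all internal edges lie in one part. Now $q$ divides $\tau$, so $\tau=0$ and this part has size $a+1$.

A triangle would give $\Omega(c/n)$ cliques beyond those counted in (10), making $G$ inadmissible. So the internal edges form a star. By additivity over joins, $\Phi(G)-\Phi(\mathsf E)=\Phi(K)-\Phi(K_{\mathsf E})$. By (3), the two bases are the same and $G\cong\mathsf E$.

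This case cannot occur when $j=q=1$. For then $r\ge4$, and $n(\Phi(\mathsf U)-\Phi(\mathsf E))\to3\alpha-2>0$.

*Case B: $j=1$ and $K=T_n^+=K(a+2,a,\dots,a)$.* Let $q_1$ internal edges lie in the largest part and $q_2$ elsewhere. Then $\tau=q_1-q_2$ and $\mu\ge q_1q_2$. Also
$$N(G)\ge q_1a^{r-1}+q_2(a+2)a^{r-2}=qc-\tau a^{r-2},$$
so $\tau\ge1$.

- Let $r\ge4$. If $q_2=0$, then $\Pi(G)\ge2q$. Otherwise $\Pi(G)\ge2+q_1q_2$. In both cases $\Pi(G)\ge q+1$. Comparison with $\mathsf E$ gives $(1-o(1))(q+1)\le3\alpha<3$. So $q=1$ and $G\cong\mathsf U$.
- Let $r=3$ and $q\ne3$. Then $q_2=0$ or $q_1\ge3$, so $q_2\le\mu/3$. Hence $\Pi(G)=2q-4q_2+\frac32\mu\ge2q+\mu/6$. Comparison with $\mathsf U$ gives $\mu=o(q)$. So $\mu=q_2=0$ and $G\cong\mathsf U$.
- Let $r=q=3$. Comparison with $\mathsf M$ gives $2\tau+\frac32\mu\le5$. This forces $(q_1,q_2,\mu)=(2,1,2)$, so $G\cong\mathsf M$.

In every case $G$ is a graph allowed by the theorem, contrary to its choice.

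## 5. The case $0<\gamma\le1$

Put
$$h=a-q,\qquad \eta=1-\gamma\in[0,1),\qquad \rho=1+\frac\gamma{r-1}\in\bigl(1,\tfrac32\bigr].$$
Note that $1-\eta/r=\alpha\rho$.

Let $v$ be the vertex from Lemma 4, say $v\in V_1$. Call $G-v$ the *core*. Let its parts have sizes $b_i=a+\delta_i$, and let $C$ be the complete $r$-partite graph on these parts.

*In this section $D$ and $z$ refer to the core.* Thus $D$ is the deficit of $C$, and the core has $k$ internal and $z$ missing edges. Let $v$ have $w_i$ non-neighbors in part $i$ of the core, and put
$$t=\sum_iw_i,\qquad w=t-w_1,\qquad g=t-h-k,\qquad \sigma=1+D+k+z+|g| .$$
By Section 3, $w_1=\eta a+o(n)$, while $w$, $k$, $z$ and all $\delta_i$ are $o(n)$. Also $\delta_i=O(\sqrt\sigma)$.

**Step 1: the score.** Let $G_0$ be $G$ with its core replaced by $C$. Let $\omega$ be the indicator vector of the non-neighbors of $v$ in the core. Block inversion at $v$, with the blocks of $R_C$ from the proof of Lemma 3, gives $F(G_0)=F(C)+\Psi$, where
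$$\Psi=\frac{(1-\omega^{\mathsf T}R_C\mathbf 1)^2}{x+1-\omega^{\mathsf T}R_C\omega}=\frac{x(1-W)^2}{x^2+x-t+Q},\qquad W=\sum_i\frac{w_i}{x+b_i},\quad Q=\sum_i\frac{w_i^2}{x+b_i}. \tag{13}$$
On the core, the vector $y=\nu R_{G_0}\mathbf 1$ equals $R_C(\nu\mathbf 1-y_v\omega)$. By Lemmas 2 and 3, its entries there are $1+o(1)$. So (2) gives $\Phi(G)=\Phi(G_0)+k-z+o(\sigma)$.

Let $W^*,Q^*,\Psi^*$ be the values in (13) for exactly $h$ non-neighbors, all in one part of size $a$. Then
$$(x+a)(W-W^*)=t-h-\sum_i\frac{w_i\delta_i}{x+b_i}=t-h-\frac{\eta\delta_1}r+o(\sigma).$$
Both $1-W$ and $1-W^*$ tend to $\alpha\rho$. The denominators $x^2+x-t+Q$ and $x^2+x-h+Q^*$ are $(1+o(1))x^2$ and differ by $o(n)$. Hence
$$\tfrac12\nu^2(\Psi^*-\Psi)=\rho\,(t-h-\eta\delta_1/r)+o(\sigma).$$
Put $\Phi^*=\Phi(T_{n-1})+\frac12\nu^2\Psi^*$. By (3),
$$\Phi^*-\Phi(G)=L+o(\sigma),\qquad L:=\alpha D+z+(\rho-1)k+\rho\Bigl(g-\frac{\eta\delta_1}r\Bigr). \tag{14}$$

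The same calculation applies to the candidates, with $v$ the center of the star and $k=z=0$:

| graph | $D$ | $g$ | $\delta_1$ | $L$ |
|---|---|---|---|---|
| $\mathsf E$ | $1$ | $0$ | $0$ | $\alpha$ |
| $\mathsf U$ | $0$ | $1$ | $1$ | $\alpha\rho^2$ |
| $\mathsf V$ | $1$ | $0$ | $-1$ | $\alpha+\rho\eta/r$ |

Let $L_0=\min\{\alpha\rho^2,\ \alpha+\rho\eta/r\}$ if $(r,j)=(3,1)$, and $L_0=\alpha$ otherwise. Then $L\le L_0+o(\sigma)$. Also $L_0<1$, because $\rho\eta\le1-\gamma^2<1$.

**Step 2: the clique count.** There are $\prod_i(b_i-w_i)$ ways to choose a neighbor of $v$ in every part. At most $zn^{r-2}$ of them contain a missing edge. Each internal core edge lies in $(1-o(1))c$ further cliques inside the core, with one vertex in each other part. By (4),
$$
\begin{aligned}
q\ge\frac{N(G)}c&\ge a\Bigl(1-\frac{w_1}{b_1}\Bigr)\Bigl(1-\sum_{i\ge2}\frac{w_i}{b_i}\Bigr)+k-o(\sigma)\\
&=q-g+\sum_i\frac{w_i\delta_i}{b_i}+\frac{w_1}{b_1}\sum_{i\ge2}\frac{aw_i}{b_i}-o(\sigma).
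\end{aligned}
$$
Therefore
$$g\ge\eta\delta_1+(1-o(1))\eta w-o(\sigma). \tag{15}$$

**Step 3: three integer cases remain.** Suppose that $\sigma\to\infty$ along a subsequence. Then $\delta_1=o(\sigma)$, and $g\ge-o(\sigma)$ by (15). This gives $L\ge(\min\{\alpha,\rho-1\}-o(1))\sigma$, a contradiction.

So $\sigma$ is bounded. If $\eta>0$, then $w$ is bounded as well, by (15). Passing to a subsequence on which these bounded integer parameters are constant, we obtain
$$L\le L_0<1,\qquad g\ge\eta(\delta_1+w). \tag{16}$$
In particular $\eta\delta_1\le g$, so
$$1>L\ge\alpha(D+\rho g)+z+(\rho-1)k. \tag{17}$$

If $g<0$, then $\delta_1\le g-1$ because $\eta<1$. Hence $D\ge\binom{|g|+2}2\ge3|g|$, and $\alpha(D+\rho g)\ge\frac23\cdot\frac32|g|\ge1$. This contradicts (17). So $g\ge0$, and (17) gives
$$z=0,\qquad D+g\le1 .$$

We will use two elementary bounds. Suppose that a set of parts, each of size at least $a$, contains $t'$ non-neighbors of $v$ in total. Note that $t'\le t<a$. The product over these parts satisfies
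$$\prod\Bigl(1-\frac{w_i}{b_i}\Bigr)\ge\begin{cases}1-t'/a&\text{always},\\ 1-t'/(a+1)&\text{if one of the non-neighbors is in a part of size}>a.\end{cases} \tag{18}$$
The first bound is the union bound. For the second, let $t''\ge1$ non-neighbors lie in parts of size greater than $a$. The product is then at least
$$\Bigl(1-\frac{t''}{a+1}\Bigr)\Bigl(1-\frac{t'-t''}a\Bigr)=1-\frac{t'}{a+1}+\frac{(t''-1)(t'-t'')}{a(a+1)}.$$

**Case $(D,g)=(0,0)$.** Here $C=T_{n-1}$ and $t=h+k$. We show that $G$ is not admissible.

Suppose first that a non-neighbor of $v$ lies in an $(a+1)$-part. The cliques counted in Step 2 give, by (18),
$$N(G)\ge ac\Bigl(1-\frac{h+k}{a+1}\Bigr)+k\,\frac{ac}{a+1}\ge qc .$$

Otherwise (18) gives at least $ac(1-t/a)=(q-k)c$ cliques with no internal core edge. It suffices to find, for each internal core edge, $c$ cliques in which it is the only such edge. An edge in an $a$-part has $c$ of them inside the core.

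An edge in an $(a+1)$-part has $c-c/(a+1)$ of them inside the core. It also forms a triangle with $v$. This triangle extends to a clique by any choice of one neighbor of $v$ in each of $r-2$ of the other $r-1$ parts. The vertex $v$ has $(\gamma+o(1))a$ neighbors in part $1$ and $(1+o(1))a$ in each other part. So we gain at least $(1+\gamma-o(1))a^{r-2}>c/(a+1)$ cliques, as required.

**Case $(D,g)=(0,1)$.** Here $\delta_1\in\{0,1\}$, and $L<1$ forces $\delta_1=1$. Thus $L=\alpha\rho^2+(\rho-1)k>\alpha$. By (16), $(r,j)=(3,1)$ and $k=0$. The inequality $\frac23(1+\gamma/2)^2<1$ gives $\eta>\frac12$, so $1\ge\eta(1+w)$ forces $w=0$. Hence $G\cong\mathsf U$.

**Case $(D,g)=(1,0)$.** Here $C=T_{n-1}^\pm$, $\eta\delta_1\le0$ and $L=\alpha+(\rho-1)k-\rho\eta\delta_1/r$. If $(r,j)=(3,1)$, then $C=K(a-1,a+1,a+1)$, so $\delta_1=\pm1$ and hence $\eta\delta_1=-\eta$. For every $(r,j)$, therefore, $L\le L_0$ forces $k=0$. Thus $G=G_0$ and $t=h$.

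Let $\ell$ non-neighbors of $v$ lie in the part of size $a-1$, with $\ell=0$ if there is no such part. We claim that the other $t'=h-\ell$ non-neighbors all lie in one part of size $a$.

Note that $\prod_ib_i\ge(1-a^{-2})ac$. If some non-neighbor lies in a part of size greater than $a$, then (18) gives
$$\frac{N(G)}c\ge a(1-a^{-2})\Bigl(1-\frac\ell{a-1}\Bigr)\Bigl(1-\frac{t'}{a+1}\Bigr)=q+\frac{(\ell+1)(t'-1)}a\ge q .$$
If not, suppose that two $a$-parts contain non-neighbors. Then $t'\ge2$ and $q\le a-2$. The product in (18) over the $a$-parts is at least
$$\Bigl(1-\frac1a\Bigr)\Bigl(1-\frac{t'-1}a\Bigr)=(1-a^{-2})\Bigl(1-\frac{t'}{a+1}\Bigr).$$
The same calculation now gives $N(G)/c\ge(1-a^{-2})(q+1/a)\ge q$. Both conclusions contradict admissibility, which proves the claim.

If $(r,j)=(3,1)$, there is no $a$-part. So $\ell=h$ and $G\cong\mathsf V$.

Now let $(r,j)\ne(3,1)$. By the claim,
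$$W=W^*+\frac{\ell}{(x+a)(x+a-1)},\qquad Q\ge\frac{\ell^2+(h-\ell)^2}{x+a}\ge Q^*-\frac{2\ell a}{x+a}.$$
Since $2/(r\alpha^2)\le3/2$, (13) gives
$$\frac{\Psi}{\Psi^*}\le\frac{1-(2-o(1))\,\ell/n^2}{1-(3/2+o(1))\,\ell/n^2}.$$
So $\Psi\le\Psi^*$, with equality only if $\ell=0$.

The graph $\mathsf E$ has $\Psi=\Psi^*$. Its core is $T_{n-1}^+$ if that graph exists, and $T_{n-1}^-$ otherwise. By (3), the inequality $F(C)+\Psi\ge F(\mathsf E)$ forces $\ell=0$ and forces $C$ to be the core of $\mathsf E$. Hence $G\cong\mathsf E$.

Since $q\to\infty$, in every case $G$ is a graph allowed by the theorem. This contradiction completes the proof of (a) and (b). ∎

## 6. The crossing

We now prove (c). In this section $x$ and $\gamma$ are variables.

Consider $K(b,d,d)$ with a $p$-edge star in its first part, and let $x$ be its spectral radius. Scale the Perron vector so that its entries outside the first part sum to $1$. The center, the leaves and the other vertices of the first part then have entries $\frac{x+p}{x^2-p}$, $\frac{x+1}{x^2-p}$ and $\frac1x$. The eigenvalue equation at an outside vertex becomes
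$$\phi(x):=\frac{x^2}{2d}-\frac x2-b+1-\frac{(x+p)^2}{x^2-p}=0 .$$

Let $\phi_{\mathsf U}$ and $\phi_{\mathsf V}$ correspond to $(b,d,p)=(a+2,a,q)$ and $(a,a+1,q-1)$. For real $q\in[1,a]$, each is negative at $x=a$ and increases strictly to infinity on $[a,\infty)$. Their zeros $\lambda_{\mathsf U},\lambda_{\mathsf V}$ are the real extensions in (c), and they are the same as those in [1].

Put $\epsilon=1/a$, $\gamma=q/a$, $\rho=1+\gamma/2$ and $\lambda_{\mathsf U}=2a+\theta$. The equation $\phi_{\mathsf U}(\lambda_{\mathsf U})=0$ reads
$$\frac32\theta+\frac\epsilon2\theta^2-1=\kappa,\qquad \kappa:=\frac{(2\rho+\epsilon\theta)^2}{(2+\epsilon\theta)^2-\epsilon\gamma}. \tag{19}$$
The difference $\lambda_{\mathsf V}-\lambda_{\mathsf U}$ has the sign of
$$\Delta:=a(\phi_{\mathsf U}-\phi_{\mathsf V})(\lambda_{\mathsf U})=\frac{2(\theta-1)+\epsilon\theta^2/2}{1+\epsilon}-\frac{4\rho+\epsilon(2\theta-1+\kappa)}{(2+\epsilon\theta)^2-\epsilon\gamma+\epsilon^2}. \tag{20}$$

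By the implicit function theorem, $\theta$ and $\Delta$ are smooth functions of $(\gamma,\epsilon)$ near $[0,1]\times\{0\}$. At $\epsilon=0$,
$$\theta=\tfrac23(1+\rho^2),\qquad \Delta=\tfrac13(4\rho^2-3\rho-2),\qquad \partial_\gamma\Delta=\tfrac16(8\rho-3)>0 .$$
So for small $\epsilon$, $\Delta$ is strictly increasing in $\gamma\in[0,1]$. It has a unique zero $\gamma(\epsilon)$, which is smooth in $\epsilon$ and satisfies $\gamma(0)=(\sqrt{41}-5)/4$.

At the point $(\gamma(0),0)$ we have
$$\rho=\frac{3+\sqrt{41}}8,\qquad \kappa=\rho^2=\frac{3\rho+2}4,\qquad \theta=1+\frac\rho2,\qquad 4\theta-\gamma=6,\qquad \partial_\gamma\Delta=\frac{\sqrt{41}}6 .$$
Differentiating (19) and (20) with respect to $\epsilon$ at this point gives
$$\tfrac32\,\partial_\epsilon\theta=\rho\theta-\tfrac32\rho^2-\tfrac12\theta^2=-\frac{11\rho+34}{32},$$
$$\partial_\epsilon\Delta=2\,\partial_\epsilon\theta+\tfrac12\theta^2-\rho-\tfrac14(2\theta-1+\rho^2)+\tfrac32\rho=\frac{19\rho-118}{96}.$$
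Hence
$$\gamma'(0)=-\frac{\partial_\epsilon\Delta}{\partial_\gamma\Delta}=\frac{887-19\sqrt{41}}{128\sqrt{41}}.$$
Finally $q_*=a\gamma(1/a)=\gamma(0)a+\gamma'(0)+O(1/a)$, which is (1). This completes the proof of Theorem 1. ∎
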